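\documentclass{amsart}
\usepackage{amssymb}

\def\cO{\mathcal O}
\def\bZ{{\mathbb Z}}
\def\fa{{\mathfrak a}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Curvature on the integers via prime integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barrett and Buium attached to a split symmetric or antisymmetric $n\times n$ matrix a curvature, which measures the failure of certain lifts of Frobenius at two primes $p<p'$ to commute. We give a short proof of their vanishing/non-vanishing theorem for this curvature, based on a single diagonal entry of an equation defining the lifts. The proof also settles the cases they left open: the curvature is zero for $n\leq 2$, and for $n\geq 3$ it vanishes at the identity to order exactly $2p$.
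\end{abstract}

\maketitle

\section{Introduction}

Arithmetic differential geometry \cite{foundations} treats each prime $p$ as a direction on $Spec\ \bZ$ and a Fermat quotient operator $\delta_p$ as the derivative in that direction. Buium and Dupuy \cite{BD} attached to every invertible symmetric or antisymmetric matrix $q$ a family of such operators on $GL_n$, the {\it Chern connection}. Barrett and Buium \cite{BB} defined its curvature by expanding at the identity, following an idea of Buium and Simanca \cite{laplace}. Their main theorem, \cite[Theorem 3.3]{BB}, concerns split $q$. It says that the curvature is non-zero for $n\geq 4$, has no terms of degree $\leq 2$ for even $n$, and is zero for $n=1$ and for antisymmetric $q$ with $n=2$. The symmetric cases $n=2,3$ were left open; cf.\ also \cite{survey} and the Introduction to \cite{curvature2}.

The proof in \cite{BB}, the only earlier one known to us, starts from a formula for the lifts of Frobenius that involves a matrix square root, and composes this formula with itself in three separate calculations. For the non-vanishing it is restricted to a vector subgroup, where the resulting polynomial maps are composed and expanded. For the vanishing in low degree it is expanded to second order by a long block matrix computation. For $n=2$ it is composed in closed form.

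We replace these calculations by a choice of coordinates. The defining equations of the connection supply functions killed by every $\delta_p$, the {\it prime integrals} of \cite{BD}, and the curvature kills these too. It also kills the off-diagonal entries of the generic matrix, to high order. The only coordinates still needed are certain ratios $\rho$ of two diagonal entries. On such a ratio the curvature at $p<p'$ is, to leading order, just $\delta_p\rho$, and a diagonal entry of one of the defining equations is already a formula for $\delta_p\rho$. This one formula yields the non-vanishing and the low degree vanishing together, for both signs of $q$ and both parities of $n$. The square root is never expanded.

Section 2 recalls the definitions, after a few lines of classical motivation. The results are stated in section 3 and proved, from the definitions, in section 4. Section 5 is a supplement which applies the same coordinates to three other curvatures from \cite{BB}. The unitary and one-prime results of that paper are not considered here.

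\section{Main concepts}

\subsection{Classical differential geometry}
This subsection is only motivation. A connection on a trivial principal $GL_n$-bundle is a family of derivations $\delta_i$ on the functions of the total space, and its curvature is the family of commutators $[\delta_i,\delta_j]$. A function killed by all the $\delta_i$ is a prime integral. The commutators kill prime integrals, so it pays to put as many of them as possible among the coordinates. If all the fiber coordinates are prime integrals then the connection is flat. For a connection preserving a metric $q$, the entries of the Gram matrix $x^tqx$ of the frame $x$ are prime integrals.

\subsection{Arithmetic differential geometry}
The setting is that of \cite{BB}. Let $A=\bZ[1/M,\zeta_N]$, with $M$ even and $\zeta_N$ a primitive $N$-th root of unity. All primes below are prime to $MN$; in particular they are odd. On a ring without $p$-torsion, a {\it lift of Frobenius} is a ring endomorphism of the form $\phi_p(f)=f^p+p\delta_pf$, and $\delta_p$ is then called a {\it $p$-derivation} \cite{char,joyal}. On $A$ the lifts are given by $\zeta_N\mapsto\zeta_N^p$, and they commute with each other.

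Let $x=(x_{jk})$ be an $n\times n$ matrix of variables and put
$$\cO(G)=A[x,\det(x)^{-1}],\qquad T=x-1,\qquad R=A[[T]].$$
Let $I\subset R$ be the ideal generated by the entries of $T$. For a matrix $u$ we write $u^t$ for the transpose and $u^{(p)}$ for $(u_{jk}^p)$. The superscript $\widehat p$ denotes $p$-adic completion.

\begin{definition}
An {\it adelic connection} consists of a lift of Frobenius $\phi_p$ on $\cO(G)^{\widehat p}$ for each $p$, extending the one on $A$. It is {\it global along $1$} if, for each $p$, the entries of $\phi_p(x)-1$, expanded in $A^{\widehat p}[[T]]$, lie in $I$.
\end{definition}

For a connection that is global along $1$, all the $\phi_p$ act on $R$, as lifts of Frobenius preserving $I$. Modulo $p$ the Frobenius commutes with every ring endomorphism, so the values of $\phi_p\phi_{p'}-\phi_{p'}\phi_p$ are divisible by $p$, and likewise by $p'$.

\begin{definition}
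The {\it curvature} of such a connection is the family of additive maps
$$\varphi_{pp'}=\frac{1}{pp'}(\phi_p\phi_{p'}-\phi_{p'}\phi_p):R\rightarrow R.$$
The map induced on $I/I^{\nu+1}$ is denoted by $\varphi^{(\nu)}_{pp'}$. A {\it prime integral} is an $f\in R$ with $\phi_p(f)=f^p$ for all $p$.
\end{definition}

Clearly $\varphi_{pp'}$ kills prime integrals. The rings $R/I^m$ are torsion free, so congruences modulo $I^m$ may be divided by non-zero integers; we do this without comment.

\begin{definition}
Let $q\in GL_n(A)$, $q^t=\pm q$. The {\it Chern connection} of $q$ is the adelic connection such that, for each $p$, the matrices $y=\phi_p(x)$ and $X=x^{(p)}$ satisfy
\begin{equation}\label{chern}
y^t\phi_p(q)y=(x^tqx)^{(p)},\qquad X^t\phi_p(q)y=y^t\phi_p(q)X.
\end{equation}
\end{definition}

These are the two commutative diagrams of \cite{BD,BB}, written as equations. Existence and uniqueness are due to \cite{BD}, and are checked again in subsection \ref{explicit}.

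\section{Main results}

The curvature is defined thanks to the following fact, which is assertion 1 of \cite[Theorem 3.1]{BB}. We include its short proof for completeness.

\begin{theorem}\label{global}
If every non-zero entry of $q$ is a root of unity then the Chern connection of $q$ is global along $1$.
\end{theorem}

This applies to the {\it split} matrices, of sizes $n=2r,\ 2r,\ 2r+1$:
$$
\begin{pmatrix}0&1_r\\-1_r&0\end{pmatrix},\qquad
\begin{pmatrix}0&1_r\\1_r&0\end{pmatrix},\qquad
\begin{pmatrix}1&0&0\\0&0&1_r\\0&1_r&0\end{pmatrix}.
$$
Our aim is the following.

\begin{theorem}\label{main}
Let $q$ be split and let $p<p'$. The curvature of the Chern connection of $q$ has the following properties.

1) For every $n$ we have $\varphi^{(\nu)}_{pp'}=0$ for all $\nu<2p$.

2) For $n\geq 3$ we have $\varphi^{(\nu)}_{pp'}\neq 0$ for all $\nu\geq 2p$.

3) For $n\leq 2$ we have $\varphi_{pp'}=0$.
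\end{theorem}

The restriction $p<p'$ costs nothing, as $\varphi_{pp}=0$ and $\varphi_{p'p}=-\varphi_{pp'}$. Since $2<2p<pp'$, the theorem contains all four assertions of \cite[Theorem 3.3]{BB}, namely: $\varphi^{(pp')}_{pp'}\neq 0$ for $n\geq 4$ and $p\neq p'$; $\varphi^{(2)}_{pp'}=0$ for $n$ even; $\varphi_{pp'}=0$ for $n=2$ and $q^t=-q$; and $\varphi_{pp'}=0$ for $n=1$.

\section{Proofs}

Subsections \ref{explicit} and \ref{globalproof} reproduce arguments from \cite{BD} and \cite{BB} respectively. The proof of Theorem \ref{main} occupies the remaining three.

\subsection{Explicit formula}\label{explicit}
Put $P=X^t\phi_p(q)X$ and $Q=(x^tqx)^{(p)}$, so that $P\equiv Q$ mod $p$. A lift of Frobenius is given by $y=X\Lambda$ with $\Lambda\equiv 1$ mod $p$. The equations (\ref{chern}) read $\Lambda^tP\Lambda=Q$ and $P\Lambda=\Lambda^tP$. They force $\Lambda^2=P^{-1}Q$, hence
\begin{equation}\label{root}
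y=X\cdot\sum_{m\geq 0}\binom{1/2}{m}(P^{-1}Q-1)^m,
\end{equation}
where the binomial coefficients lie in $\bZ[1/2]$. Conversely, the relation $Pu=u^tP$ holds for $u=P^{-1}Q$, hence for the sum in (\ref{root}). So (\ref{root}) solves (\ref{chern}).

\subsection{Proof of Theorem \ref{global}}\label{globalproof}
The hypothesis gives $\phi_p(q)=q^{(p)}$, that is, $P\equiv Q$ mod $I$. So (\ref{root}) also converges $I$-adically, to a matrix over $R$ congruent to $1$ mod $I$. The two limits agree because $A^{\widehat p}[[T]]$ is $(p,T)$-adically separated. \qed

\subsection{Some convenient coordinates}
From now on $q$ is split. Put $u^*=q^{-1}u^tq$, so that $(uv)^*=v^*u^*$ and $u^{**}=u$, and write $u^*_{jk}$ for the entries of $u^*$. As $q$ is a signed permutation matrix, there is an involution $j\mapsto\bar j$ of the indices, with at most one fixed point, such that
$$u^*_{jk}=\pm u_{\bar k\bar j},\qquad u^*_{jj}=u_{\bar j\bar j}.$$
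As $p$ is odd, $u\mapsto u^{(p)}$ commutes with $*$ and with multiplication by $q^{-1}$. So (\ref{chern}) becomes
\begin{equation}\label{star}
y^*y=(x^*x)^{(p)},\qquad X^*y=y^*X.
\end{equation}
The first equation says that the entries of $x^*x$ are prime integrals.

Call a family in $R$ {\it generating} if the linear parts of its members span the $A$-module $I/I^2$. Such a family generates each $A$-algebra $R/I^m$. The ring endomorphisms $\phi_p\phi_{p'}$ and $\phi_{p'}\phi_p$ agree on $A$, so they agree modulo $I^m$ as soon as they do so on a generating family. We use the family
\begin{equation}\label{coordinates}
x_{jk}\ \ (j\neq k),\qquad h_i=(x^*x)_{ii},\qquad \rho_i=x_{ii}/x^*_{ii}.
\end{equation}
It is generating because $h_i+\rho_i$ has linear part $2T_{ii}$. Let $\fa\subset I$ be the ideal generated by the $x_{jk}$ with $j\neq k$.

\begin{lemma}\label{key}
For every $p$ and $i$ the following hold.

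1) $\phi_p(\fa)\subset\fa^p$.

2) $\delta_p\rho_i\in\fa^{2p}$.

3) If $n\geq 3$ and $\bar i\neq i$ then $\delta_p\rho_i\notin I^{2p+1}$.
\end{lemma}

Assertion 1 sharpens the observation, made and used in \cite{BB} for even $n$, that $y$ is diagonal modulo $I^3$.

\begin{proof}
Modulo $\fa^p$ the matrices $X$, $X^*$ and $(x^*x)^{(p)}$ are diagonal. Hence so is $P^{-1}Q=(X^*X)^{-1}(x^*x)^{(p)}$, and so is $y$, by (\ref{root}). This is assertion 1.

The $(i,i)$ entry of $X^*y=y^*X$ is
\begin{equation}\label{entry}
X^*_{ii}y_{ii}-y^*_{ii}X_{ii}=\sum_{k\neq i}\left(y^*_{ik}X_{ki}-X^*_{ik}y_{ki}\right).
\end{equation}
Dividing the left side by $X^*_{ii}y^*_{ii}\in 1+I$ gives $\phi_p(\rho_i)-\rho_i^p=p\delta_p\rho_i$. Every factor on the right side lies in $\fa^p$. Since $R/\fa^{2p}$ is torsion free, assertion 2 follows.

For assertion 3 we find the terms of degree $2p$ in (\ref{entry}). If $u,v\equiv 1$ mod $I$ are diagonal modulo $I^m$, then $(uv)_{jk}\equiv u_{jk}+v_{jk}$ mod $I^{m+1}$ for $j\neq k$. So the off-diagonal entries of (\ref{star}) give, modulo $I^{p+1}$,
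$$y^*_{jk}+y_{jk}\equiv (x^*_{jk}+x_{jk})^p,\qquad X^*_{jk}+y_{jk}\equiv y^*_{jk}+X_{jk}.$$
Equivalently,
\begin{equation}\label{off}
y_{jk}-X_{jk}\equiv y^*_{jk}-X^*_{jk}\equiv c_{jk}:=\tfrac12\left((x_{jk}+x^*_{jk})^p-x_{jk}^p-(x^*_{jk})^p\right).
\end{equation}
Substituting into (\ref{entry}) we get
\begin{equation}\label{leading}
p\delta_p\rho_i\equiv\sum_{k\neq i}\left(c_{ik}X_{ki}-X^*_{ik}c_{ki}\right)\quad\text{mod}\ I^{2p+1}.
\end{equation}
The right side is a form of degree $2p$ in the off-diagonal variables, and it remains to see that it is non-zero. Since $n\geq 3$ we can fix $k\notin\{i,\bar i\}$. Up to sign, $x_{ki},\,x^*_{ik},\,x_{ik},\,x^*_{ki}$ are the variables in the four distinct positions $(k,i)$, $(\bar k,\bar i)$, $(i,k)$, $(\bar i,\bar k)$. Set $x_{ki}=x^*_{ik}=x_{ik}=1$ and set all other off-diagonal variables equal to $0$. For $l\neq i,k$ we then have $X_{li}=X^*_{il}=0$, so only the $k$-th summand survives. Its value is $c_{ik}-c_{ki}=2^{p-1}-1\neq 0$.
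\end{proof}

\subsection{Proof of assertions 1 and 2 in Theorem \ref{main}}\label{mainproof}
Write $\rho=\rho_i$ and work modulo $I^{2p+1}$. Since $p'>p$, Lemma \ref{key} gives $\phi_{p'}(\rho)\equiv\rho^{p'}$ and $\phi_{p'}(\delta_p\rho)\equiv 0$. As $\rho\in 1+I$ and $\delta_p\rho\in I^{2p}$, we obtain
\begin{equation}\label{twoways}
\begin{aligned}
\phi_p\phi_{p'}(\rho)&\equiv(\rho^p+p\delta_p\rho)^{p'}\equiv\rho^{pp'}+pp'\delta_p\rho,\\
\phi_{p'}\phi_p(\rho)&=\phi_{p'}(\rho^p+p\delta_p\rho)\equiv\rho^{pp'}.
\end{aligned}
\end{equation}
Therefore
\begin{equation}\label{curv}
\varphi_{pp'}(\rho_i)\equiv\delta_p\rho_i\quad\text{mod}\ I^{2p+1}.
\end{equation}
In particular $\varphi_{pp'}(\rho_i)\in I^{2p}$. Also $\varphi_{pp'}(h_i)=0$ because $h_i$ is a prime integral, and $\varphi_{pp'}(\fa)\subset I^{pp'}\subset I^{2p}$ by assertion 1 of the lemma. Since the family (\ref{coordinates}) is generating, $\varphi_{pp'}(R)\subset I^{2p}$. This proves assertion 1 of the theorem.

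If $n\geq 3$, choose $i$ with $\bar i\neq i$. By (\ref{curv}) and assertion 3 of the lemma, $\varphi_{pp'}(\rho_i-1)=\varphi_{pp'}(\rho_i)\notin I^{2p+1}$. This proves assertion 2. \qed

\subsection{Proof of assertion 3 in Theorem \ref{main}}
It is enough to exhibit a generating family of prime integrals. For $n=1$ take $x^*x=x^2$. For $n=2$ write
$$x=\begin{pmatrix}a&b\\c&d\end{pmatrix},\qquad
y=\begin{pmatrix}a'&b'\\c'&d'\end{pmatrix},\qquad\text{so that}\quad
x^*=\begin{pmatrix}d&\pm b\\ \pm c&a\end{pmatrix}\ \text{ for }q^t=\pm q.$$

Suppose $q^t=-q$. Then a matrix fixed by $*$ is scalar. Both $X^*y$ and $X^*X$ are fixed by $*$, so $y$ is a scalar multiple of $X$, as noted in \cite{BB}. Hence $a/d$, $b/d$, $c/d$ are prime integrals. Together with $h_1=ad-bc$ they form a generating family.

Suppose $q^t=q$. The entries $ad+bc$, $2bd$, $2ac$ of $x^*x$ are prime integrals; in particular $2b'd'=(2bd)^p$ and $2a'c'=(2ac)^p$. Equation (\ref{entry}) for $i=1$ reads
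$$\Delta:=a'd^p-a^pd'=b'c^p-b^pc'.$$
Multiplying the right side by $2a'd'$ gives
$$2a'd'\Delta=a'(2bd)^pc^p-d'b^p(2ac)^p=(2bc)^p\Delta.$$
Since $2a'd'-(2bc)^p\in 2+I$ is a unit, $\Delta=0$. So $a/d$ is a fourth prime integral, and the four form a generating family. \qed

\section{The other curvatures}

Keep $q$ split. We recall three more objects from \cite{BB}. The {\it $3$-curvature} is $\varphi_{pp'p''}=[\phi_p,\varphi_{p'p''}]$. Next, let $\phi_{\bar p}$ be the lift of Frobenius on $R$ with $\phi_{\bar p}(x)=x^{(p)}$. The {\it $(1,1)$-curvature} $\varphi_{p\bar p'}$ is $[\phi_p,\phi_{\bar p'}]$ divided by $pp'$ if $p\neq p'$, and by $p$ if $p=p'$; its truncations $\varphi^{(\nu)}_{p\bar p'}$ are defined as before. Finally, by (\ref{star}) each $\phi_p$ preserves the ideal $J$ generated by the entries of $x^*x-1$. The map $\varphi^{SO}_{pp'}$ induced by $\varphi_{pp'}$ on $R/J$ is the {\it special orthogonal curvature}.

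\begin{theorem}\label{others}
The following hold.

1) For $n\geq 3$ and $p'\neq p''$ we have $\varphi_{pp'p''}\neq 0$.

2) For $n\geq 2$ and all $p,p'$ we have $\varphi^{(1)}_{p\bar p'}=0$ and $\varphi^{(2)}_{p\bar p'}\neq 0$.

3) For $n\geq 5$ and $p\neq p'$ we have $\varphi^{SO}_{pp'}\neq 0$.
\end{theorem}

For $n\leq 2$ both $\varphi_{pp'p''}$ and $\varphi^{SO}_{pp'}$ vanish, by Theorem \ref{main}. So we recover \cite[Theorems 3.4--3.6]{BB}, with one correction: Theorem 3.5 there is stated for even $n\geq 2$, but its proof assumes $n\geq 4$, and the case $n=2$ must be excluded.

\begin{proof}
1) We may assume $p'<p''$. Let $\rho=\rho_i$ with $\bar i\neq i$, put $\psi=\varphi_{p'p''}$, and work modulo $I^{2p'+1}$. By (\ref{curv}) and Lemma \ref{key}, $\phi_p\psi(\rho)\equiv\phi_p(\delta_{p'}\rho)\equiv 0$ and $\psi(\delta_p\rho)\equiv 0$. Raising (\ref{twoways}), written for $p'<p''$, to the power $p$ gives $\psi(\rho^p)\equiv p\delta_{p'}\rho$. Hence $\varphi_{pp'p''}(\rho)\equiv-p\delta_{p'}\rho\not\equiv 0$.

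\medskip

2) Work modulo $I^3$. Both $\phi_p$ and $\phi_{\bar p'}$ kill $\fa$ and send $\rho_i$ to a power of $\rho_i$, so their commutator kills $\fa$ and $\rho_i$. Put $g_i=x^*_{ii}x_{ii}$. Since $h_i-g_i\in\fa^2$, we have $\phi_p(g_i)\equiv h_i^p$ and $\phi_{\bar p'}(h_i)\equiv g_i^{p'}$. Thus
$$[\phi_p,\phi_{\bar p'}](h_i)\equiv h_i^{pp'}-g_i^{pp'}\equiv pp'\sum_{k\neq i}x^*_{ik}x_{ki}.$$
This lies in $I^2$, so the commutator vanishes modulo $I^2$ on the family (\ref{coordinates}), hence on $R$. For $\bar i\neq i$ the monomials in the sum are distinct, so the sum is non-zero modulo $I^3$.

\medskip

3) We may assume $p<p'$. Choose distinct indices $i,j,l$ with $\bar i,\bar j\notin\{i,j,l\}$. Let $U$ have entry $1$ in the six off-diagonal positions of $\{i,j,l\}^2$ and $0$ elsewhere. Then $Z=U-U^*$ is symmetric, has zero diagonal and entries in $\{0,\pm1\}$, and satisfies $Z^*=-Z$ and $(Z^3)_{ii}=2$. Specialize $x$ to $\exp(sZ)$, over ${\mathbb Q}(\zeta_N)[[s]]$; this kills $J$.

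After the specialization $x^*x=1$ and $x+x^*\equiv 2$ mod $s^2$. Moreover $X$ and $y$ are congruent to $1$ modulo $s^2$ and diagonal modulo $s^p$. So the derivation of (\ref{off}) is valid modulo $s^{p+2}$, and for $k\neq i$ we have
$$c_{ik}=c_{ki}\equiv-\tfrac p2Z_{ik}^{p-1}(Z^2)_{ik}\,s^{p+1}\quad\text{mod}\ s^{p+2}.$$
Also $X_{ki}\equiv-X^*_{ik}\equiv Z_{ki}s^p$ mod $s^{p+1}$. Hence (\ref{entry}) gives
$$\delta_p\rho_i\equiv-(Z^3)_{ii}\,s^{2p+1}=-2s^{2p+1}\quad\text{mod}\ s^{2p+2}.$$
On the other hand, the computation (\ref{twoways}), carried out in $R$ modulo $I^{2p+2}$, gives $\varphi_{pp'}(\rho_i)\equiv\rho_i^{p(p'-1)}\delta_p\rho_i$. So $\varphi_{pp'}(\rho_i)$ specializes to a non-zero series, and therefore does not lie in $J$.
\end{proof}

\end{document}
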